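\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}

\title{A careless (planar) burglar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run a planar Brownian motion from the origin until time one, and record only how much time it spends in each direction. We prove that this angular occupation measure almost surely determines the trace of the path and its final position. This disproves a conjecture of Pemantle, Peres, Pitman and Yor. The reconstruction is local: the record of an arbitrarily small arc of directions tells whether the path ends in the corresponding sector, and where. The same method shows that in any dimension, the occupation measure of a single well-chosen smooth real function of the motion suffices to find its endpoint. The one-dimensional burglars of Warren--Yor and of Dumaz, on the contrary, cannot be caught from their occupation measures.
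\end{abstract}

\section{Introduction}

Let $(W_t,\,0\le t\le 1)$ be a planar Brownian motion started at the origin. It never comes back to this point, so that for $t>0$ we can write $W_t=R_te^{i\Theta_t}$ with $R_t>0$ and $\Theta_t\in\T:=\R/2\pi\Z$. We denote by $K=W[0,1]$ its trace, and by
$$
\nu(A)=\int_0^1 1_{W_t\in A}\,dt \qquad\hbox{and}\qquad \mu(B)=\int_0^1 1_{\Theta_t\in B}\,dt
$$
its planar and angular occupation measures. One can think of $W$ as a burglar, and of $\mu$ as the notebook of a watchman standing at the origin. The watchman cannot judge distances and does not write down dates. He only adds up the time during which he has seen the burglar in each direction. Can he tell where the burglar is at time one?

This question was raised in 2001 by Pemantle, Peres, Pitman and Yor \cite{PPPY}. Let us say that a random variable \emph{determines} another one if the latter is almost surely equal to a Borel function of the former. They proved that in dimension $d\ge3$, the occupation measure of $W/|W|$ on the sphere determines $K$ and $W_1$. In the plane, the projected path goes around the circle infinitely many times and $\mu$ has a continuous density. They conjectured that $\mu$ then determines neither the trace (Conjecture~1.3 in \cite{PPPY}) nor the final direction $\Theta_1$ (this is the form stated in their abstract), and they proved that the conditional law of $\Theta_1$ given $\mu$ is not $\mu$ itself. We show that both forms of the conjecture are false:

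\begin{theorem}\label{main}
The angular occupation measure $\mu$ determines the planar occupation measure $\nu$, the trace $K$ and the final position $W_1$.
\end{theorem}

The conjecture is natural in view of what happens for other processes that leave a continuous one-dimensional occupation profile. Warren and Yor \cite{WY}, who introduced the burglar, described the randomness that remains in a linear Brownian motion given its local times; see also \cite{Aldous,AHS}. For the true self-repelling motion of T\'oth and Werner \cite{TW}, Dumaz \cite{Dumaz} proved that the position given the profile is uniform in an explicit interval. Yu \cite{Yu} has recently found the corresponding conditional density for polynomially self-repelling motions. All these results rest on Ray--Knight theorems, and the lack of such a theorem for $\mu$ is the obstacle pointed out in \cite{PPPY}.

Our argument has parallels with two steps of \cite{Dumaz}. The first one is to notice that the cut-points visible in the observation confine the burglar to the set $I$ of points that lie beyond all of them. The second one is to forget time, and to study the profile as a stochastic process indexed by space. For the true self-repelling motion, this process is a Brownian motion inside $I$, whose fluctuations are the same wherever the burglar may be. For linear Brownian motion, the profile $\Lambda$ has quadratic variation $4\Lambda(x)\,dx$ \cite{BY,Perkins}, so that its roughness only repeats what its height already says.

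In our problem, the second step has a very different outcome. Introduce the weighted measures
$$
\mu_k(B)=\int_0^1R_t^{2k}\,1_{\Theta_t\in B}\,dt,\qquad k\ge0,
$$
of which only $\mu_0=\mu$ is observed. A distant burglar turns slowly around the watchman, and therefore leaves a rougher profile than a close one. Informally, the densities $\Lambda_k$ of these measures satisfy
\begin{equation}\label{informal}
d\langle\Lambda_k,\Lambda_0\rangle_\theta=4\Lambda_{k+1}(\theta)\,d\theta .
\end{equation}
The roughness of the observed profile thus reveals a second profile, the joint roughness of these two reveals a third one, and so on. This provides all the moments of the distance in each direction, hence $\nu$. The cut-points of the planar trace then become visible, and the first step applies, with a set $I$ that is now a single point. The fact that $\nu$ determines $W_1$ by means of cut-points was already noted in \cite{PPPY}. What is new is the passage from $\mu$ to $\nu$.

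We will not need to give a meaning to \eqref{informal} itself, as we will prove a version of it for Fourier coefficients. It is local in the angle, and leads to the following stronger statement. For an open set $J\subset\T$, let $C_J=\{re^{i\theta}:r>0,\ \theta\in J\}$.

\begin{theorem}\label{local}
For each non-empty open set $J\subset\T$, the restriction of $\mu$ to $J$ determines the restriction of $\nu$ to $C_J$, as well as $W_1\,1_{\Theta_1\in J}$.
\end{theorem}

As $K$ is the support of $\nu$, Theorem~\ref{main} is the case $J=\T$. One can compare Theorem~\ref{local} with the identity $\PP(\Theta_1\in J\mid\mu(J))=\mu(J)$, which was the starting point of \cite{PPPY}. Note also that when $d\ge3$, one can apply Theorem~\ref{main} to pairs of coordinates. It shows that $\lceil d/2\rceil$ one-dimensional marginals of the spherical measure used in \cite{PPPY} are already enough to determine $W_1$.

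The mechanism is not specific to the angle. For a $C^\infty$ function $F:\R^d\to\R$, let $\cA(F)$ be the smallest real vector space of functions that contains $F$ and is stable under $(f,g)\mapsto\nabla f\cdot\nabla g$.

\begin{theorem}\label{general}
Let $W$ be a Brownian motion started at the origin in $\R^d$, $d\ge2$. If $\cA(F)$ separates the points of $\R^d$, then the occupation measure of the real-valued process $(F(W_t),\,0\le t\le1)$ determines the occupation measure of $W$, its trace and $W_1$. Such functions $F$ exist for every $d$.
\end{theorem}

For instance, $F(x,y)=x+y^3$ will do in the plane. If $F$ is a coordinate, which is the Brownian burglar of \cite{WY}, then $\cA(F)$ contains only affine functions of $F$ and the procedure stops at once.

We prove the Fourier version of \eqref{informal} in Section~\ref{sec:rough}, Theorem~\ref{local} in Section~\ref{sec:position} and Theorem~\ref{general} in Section~\ref{sec:other}. In Section~\ref{sec:hidden}, we check that the burglar cannot be located at any fixed time in $(0,1)$.

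\section{The roughness of a profile}\label{sec:rough}

\paragraph{Setting.} In order to treat all our theorems together, we let $W$ be a Brownian motion started at the origin in $\R^d$ with $d\ge2$, and we keep the notations $\nu$ and $K$. We fix a smooth function $F$ on $\R^d\setminus\{0\}$ with values in $\R$ or in $\T$. In both cases, $\nabla F$, $\Delta F$ and $e^{inF}$ for $n\in\Z$ are well defined. We put
$$\Gamma=|\nabla F|^2 .$$
A family $\cU$ of smooth complex-valued functions on $\R^d\setminus\{0\}$ is called \emph{admissible} if for all $u,v\in\cU$:
\begin{itemize}
\item[(a)] $|u|$, $|\nabla u|$, $|\Delta u|$ and $|u|\Gamma$ are bounded by a polynomial in $|x|$;
\item[(b)] there exists $u^\sharp\in\cU$ such that $2\nabla u\cdot\nabla F+u\Delta F=u^\sharp\,\Gamma$;
\item[(c)] $u\bar v\in\cU$.
\end{itemize}
Let $\cU$ be such a family. For $u\in\cU$ and $n\in\Z$, we define
$$
a_n(u)=\nu\big(u\Gamma e^{inF}\big)=\int_0^1\big(u\Gamma e^{inF}\big)(W_t)\,dt .
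$$
These are the Fourier coefficients of the occupation measure of $F(W)$, when time is counted with the weight $u\Gamma$. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. The constants $C$ below may depend on $d,F,u,v$ and on nothing else. The goal of this section is the following estimate.

\begin{propo}\label{bracket}
For all $u,v\in\cU$ and $N\ge2$,
$$
\Big\|\frac1{4N}\sum_{n=N+1}^{2N}n^2\,a_n(u)\,\overline{a_n(v)}-\nu(u\bar v\Gamma)\Big\|_2\le C\,\frac{(\log N)^{1/2}}{N^{1/4}} .
$$
In particular, these averages converge almost surely to $\nu(u\bar v\Gamma)$ when $N\to\infty$ along powers of two.
\end{propo}

In words, the profiles with weights $g$ and $h$ tell us the integral of $g\bar h/\Gamma$. The Fourier analysis of occupation measures goes back to Berman \cite{Berman}. Computing a bracket by averaging products of Fourier coefficients is an idea that Malliavin and Mancino \cite{MM} used in the time variable.

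\paragraph{Fourier coefficients are almost martingales.} For $u\in\cU$, let
$$
M_n^u(t)=\int_0^t\big(ue^{inF}\nabla F\big)(W_s)\cdot dW_s .
$$
We have $|u||\nabla F|\le|u|(1+\Gamma)$, and $\sup_{t\le1}|W_t|$ has moments of all orders. By (a) and the Burkholder--Davis--Gundy inequality, $M^u_n$ is therefore a martingale and
\begin{equation}\label{trivial}
\|M_n^u(1)\|_4+\|a_n(u)\|_4\le C\qquad\hbox{for all }n\in\Z .
\end{equation}

\begin{lemma}\label{ito}
For all $u\in\cU$ and $n\ne0$,
$$
\|a_n(u)\|_4\le\frac C{|n|}\qquad\hbox{and}\qquad\Big\|\frac n2\,a_n(u)-iM_n^u(1)\Big\|_4\le\frac C{|n|}.
$$
\end{lemma}

\begin{proof}
Let $\varphi=ue^{inF}$. By (b),
$$
\nabla\varphi=e^{inF}(\nabla u+inu\nabla F),\qquad
\Delta\varphi=e^{inF}(\Delta u+inu^\sharp\Gamma-n^2u\Gamma).
$$
Since $W$ avoids the origin at positive times, we can apply It\^o's formula to $\varphi(W)$ on $[\eps,1]$. By (a), the four terms
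$$
\varphi(W_1),\quad\varphi(W_\eps),\quad\int_\eps^1(e^{inF}\nabla u)(W_t)\cdot dW_t,\quad\int_\eps^1(e^{inF}\Delta u)(W_t)\,dt
$$
are bounded in $L^4$, uniformly in $n$ and $\eps$. The three other terms converge in $L^4$ as $\eps\to0$, and we get
$$
\Big\|\frac{n^2}2\,a_n(u)-inM_n^u(1)-\frac{in}2\,a_n(u^\sharp)\Big\|_4\le C .
$$
Dividing by $n^2$ and using \eqref{trivial} for $u$ and $u^\sharp$ gives the first bound. It holds for every element of $\cU$, and in particular for $u^\sharp$. Dividing by $|n|$ instead then gives the second bound.
\end{proof}

\paragraph{Averaging over frequencies.} We now show that the martingales corresponding to different values of $n$ tend to cancel each other. Define
$$
Y_t(\theta)=\frac1N\sum_{n=N+1}^{2N}e^{-in\theta}M_n^u(t),\qquad\theta\in\T .
$$
We will have to evaluate $Y_t$ at the random point $F(W_t)$, so that we need a bound which is uniform in $\theta$.

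\begin{lemma}\label{cancel}
For all $t\in[0,1]$ and $N\ge2$,
$$\EE\Big(\max_{\theta\in\T}|Y_t(\theta)|^4\Big)\le C\,\frac{(\log N)^2}N .$$
\end{lemma}

\begin{proof}
Let $D_N(x)=N^{-1}\sum_{n=N+1}^{2N}e^{inx}$. For fixed $\theta$,
$$
Y_t(\theta)=\int_0^tD_N(F(W_s)-\theta)\,(u\nabla F)(W_s)\cdot dW_s .
$$
The Burkholder--Davis--Gundy inequality gives $\EE(|Y_t(\theta)|^4)\le C\,\EE(V(\theta)^2)$, where
$$
V(\theta)=\int_0^1|D_N(F(W_s)-\theta)|^2\,(|u|^2\Gamma)(W_s)\,ds
=\sum_{|j|<N}\frac{N-|j|}{N^2}\,e^{-ij\theta}\,a_j(|u|^2).
$$
By (c), $|u|^2\in\cU$. Lemma~\ref{ito} and \eqref{trivial} thus yield
$$
\|V(\theta)\|_2\le\frac1N\sum_{|j|<N}\frac C{1+|j|}\le C\,\frac{\log N}N ,
$$
so that $\EE(|Y_t(\theta)|^4)\le C(\log N)^2/N^2$ for every $\theta$.

The function $Y_t(\cdot)^2$ is a trigonometric polynomial with fewer than $2N$ non-zero coefficients. Its modulus is at most the sum of their moduli, and by the Cauchy--Schwarz inequality and Parseval's identity,
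$$
\max_\theta|Y_t(\theta)|^4\le2N\int_0^{2\pi}|Y_t(\theta)|^4\,\frac{d\theta}{2\pi}.
$$
It remains to take expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bracket}]
By Lemma~\ref{ito}, \eqref{trivial} and H\"older's inequality, for $n\ge1$,
$$
\Big\|\frac{n^2}4\,a_n(u)\overline{a_n(v)}-M_n^u(1)\overline{M_n^v(1)}\Big\|_2\le\frac Cn .
$$
It is therefore enough to study the average of the products of martingales. Integration by parts gives
$$
M_n^u(1)\overline{M_n^v(1)}=\nu(u\bar v\Gamma)+\int_0^1M_n^u\,d\overline{M_n^v}+\int_0^1\overline{M_n^v}\,dM_n^u .
$$
The important point is that the phases $e^{inF}$ and $e^{-inF}$ have cancelled in the bracket, which does not depend on $n$. The average over $N<n\le2N$ of the first stochastic integral is
$$
\int_0^1Y_t(F(W_t))\,(\bar v\nabla F)(W_t)\cdot dW_t ,
$$
whose integrand is adapted. By It\^o's isometry, the Cauchy--Schwarz inequality, (a) and Lemma~\ref{cancel}, the square of its $L^2$ norm is at most
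$$
\int_0^1\EE\Big(\max_\theta|Y_t(\theta)|^4\Big)^{1/2}\,\EE\Big((|v|^4\Gamma^2)(W_t)\Big)^{1/2}dt\le C\,\frac{\log N}{\sqrt N}.
$$
The second stochastic integral is the conjugate of the first one with $u$ and $v$ exchanged, so that its average satisfies the same bound. This proves the estimate. The errors are summable along powers of two, which gives the almost sure convergence.
\end{proof}

\section{From the profile to the position}\label{sec:position}

\paragraph{Comparing two paths.} Let $X$ and $Z$ be Borel functions of the path with values in standard Borel spaces. We will use the following standard criterion: $X$ determines $Z$ if and only if there is a set $\Omega_0$ of paths of probability one such that
\begin{equation}\label{twopaths}
w,w'\in\Omega_0\ \hbox{ and }\ X(w)=X(w')\quad\Longrightarrow\quad Z(w)=Z(w').
\end{equation}
The condition is clearly necessary. For the converse, we may suppose that $Z$ takes its values in $[0,1]$. Sample $X$, and then two paths independently according to the conditional law of $W$ given $X$. Almost surely, both are in $\Omega_0$ and give the same value to $X$, hence to $Z$. The conditional variance of $Z$ given $X$ is thus zero, and $Z=\EE(Z\mid X)$.

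\paragraph{Recovering the planar measure.} Let $d=2$ and $F(re^{i\theta})=\theta$, so that $\Gamma=r^{-2}$ and $\Delta F=0$. We take
$$
\cU=\{\,r^{2k}f(\theta)\ :\ k\in\Z,\ k\ge1,\ f\in C^\infty(\T,\mathbb C)\,\}.
$$
This family is admissible. Indeed, for $u=r^{2k}f(\theta)$, we have $|\nabla u|\le Cr^{2k-1}$,
$$
\Delta u=r^{2k-2}(4k^2f+f''),\qquad u\Gamma=r^{2k-2}f,\qquad 2\nabla u\cdot\nabla F=2r^{2k}f'\,\Gamma ,
$$
which gives (a) and (b), and (c) is obvious.

Write $e_n(\theta)=e^{in\theta}$. For $k\ge0$ and smooth real functions $f,g$ on $\T$, we apply Proposition~\ref{bracket} to $u=r^{2k+2}f(\theta)$ and $v=r^2g(\theta)$. We obtain the rigorous form of \eqref{informal}: almost surely, along powers of two,
\begin{equation}\label{recursion}
\mu_{k+1}(fg)=\lim_{N\to\infty}\frac1{4N}\sum_{n=N+1}^{2N}n^2\,\mu_k(fe_n)\,\overline{\mu(ge_n)} .
\end{equation}

\begin{lemma}\label{measure}
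The restriction of $\mu$ to $J$ determines the restriction of $\nu$ to $C_J$.
\end{lemma}

\begin{proof}
Choose a countable set $\mathcal D\subset C_c^\infty(J)$ which is dense in $C_c(J)$ for the uniform norm. For each $f\in\mathcal D$, choose $g_f\in C_c^\infty(J)$ equal to $1$ on the support of $f$. Let $\Omega_0$ be the set of paths that avoid the origin at positive times and satisfy \eqref{recursion} for all $k\ge0$ and all these pairs $(f,g_f)$. It has probability one.

Consider two paths of $\Omega_0$, and denote with a prime the objects related to the second one. Suppose that $\mu=\mu'$ on $J$. If $\mu_k=\mu_k'$ on $J$, then \eqref{recursion} shows that $\mu_{k+1}(f)=\mu'_{k+1}(f)$ for all $f\in\mathcal D$. By induction, $\mu_k=\mu_k'$ on $J$ for every $k$.

Now let $B$ be a Borel subset of $J$. Restrict $\nu$ and $\nu'$ to $\{\theta\in B\}$ and take their images under $r^2$. These are two finite measures on $\R$ with compact support and with the same moments $\mu_k(B)$, $k\ge0$, so they are equal. Hence $\nu$ and $\nu'$ agree on all the sets $\{r\in A,\ \theta\in B\}$ with $A\subset(0,\infty)$ and $B\subset J$ Borel, and therefore on $C_J$. We conclude with \eqref{twopaths}.
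\end{proof}

\paragraph{Beyond the last cut-point.} In this paragraph, $d\ge2$ is arbitrary. A point $z\in K$ is a \emph{cut-point} if $K\setminus\{z\}$ is not connected. We use two known results, which hold almost surely:
\begin{itemize}
\item[(C1)] There is a sequence $t_n\uparrow1$ in $(0,1)$ such that $W(0,t_n)\cap W(t_n,1)=\emptyset$ (Burdzy \cite{Burdzy}, see also \cite{Burdzy95}).
\item[(C2)] Each cut-point of $K$ is visited at only one time (Burdzy and Lawler \cite[Theorem~1.4]{BL}).
\end{itemize}
They are stated in this form, for $d=2$ as well as for $d\ge3$, in Section~5 of \cite{PPPY}. Since points are polar, we also know (using time reversal) that $W_0$ and $W_1$ are almost surely visited only once.

The next lemma is a local version of the topological step of \cite{PPPY}. Call $y\in K$ an \emph{end} of $K$ if it has arbitrarily small open neighborhoods in $K$ whose boundary in $K$ is a single point. This property depends only on the intersection of $K$ with any neighborhood of $y$.

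\begin{lemma}\label{ends}
Almost surely, $W_1$ is an end of $K$, and $K$ has no end outside of $\{0,W_1\}$.
\end{lemma}

\begin{proof}
Let $z$ be a cut-point. By (C2), $z=W_t$ for a unique $t$, and $K\setminus\{z\}=W[0,t)\cup W(t,1]$. These two sets are connected and their union is not. Hence $0<t<1$, and they are the two components of $K\setminus\{z\}$. One of them contains $0$ and the other one contains $W_1$.

Take $t_n$ as in (C1). As $W_0$ and $W_1$ are visited only once, the compact sets $W[0,t_n]$ and $W[t_n,1]$ meet only at $W_{t_n}$, and neither is reduced to this point. So $W_{t_n}$ is a cut-point. By the above, $W(t_n,1]=K\setminus W[0,t_n]$ is an open neighborhood of $W_1$ in $K$, with boundary $\{W_{t_n}\}$. Its diameter tends to $0$, and $W_1$ is an end.

Suppose that $y\notin\{0,W_1\}$ is an end. Choose an open neighborhood $V$ of $y$ in $K$ with boundary $\{z\}$, whose closure $\overline V$ contains neither $0$ nor $W_1$. Then $K\setminus\{z\}$ is the disjoint union of the non-empty open subsets $V$ and $K\setminus\overline V$ of $K$, so that $z$ is a cut-point. Each of the two components of $K\setminus\{z\}$ meets $K\setminus\overline V$, and is therefore contained in it. This is impossible because $y\in V$.
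\end{proof}

This proof also identifies the analogue of the interval $I$ of \cite{Dumaz}. The set of points of $K$ that every cut-point separates from the origin contains $W_1$ and is contained in each $W(t_n,1]$, so that it is exactly $\{W_1\}$.

\begin{proof}[Proof of Theorem~\ref{local}]
The first assertion is Lemma~\ref{measure}. If two paths have the same occupation measure in the open set $C_J$, then their traces coincide in $C_J$, and they have the same ends there. Since $0\notin C_J$, Lemma~\ref{ends} shows that for almost every path, the set of ends in $C_J$ is $\{W_1\}$ if $\Theta_1\in J$ and is empty otherwise. The second assertion follows from \eqref{twopaths}.
\end{proof}

\paragraph{Finitely many sectors.} Although \eqref{recursion} involves arbitrarily high frequencies, it has consequences for discrete observations. Let $h_m$ be the vector of the times spent by $W$ in the $2^m$ dyadic sectors. By Theorem~\ref{main} and martingale convergence, $\EE(W_1\mid h_m)\to W_1$ in $L^2$. For each $\delta>0$, one can thus find $m$ and a continuous function $\psi$ such that $\PP(|\psi(h_m)-W_1|\ge\delta)<\delta$. Brownian motion spends no time on the boundaries of the sectors, so that $h_m$ is continuous at almost every path. By Donsker's theorem, the same inequality holds for a rescaled planar simple random walk, as soon as its number of steps is large enough.

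\section{Other one-dimensional observations}\label{sec:other}

We now turn to Theorem~\ref{general}. Here $d\ge2$, and all functions are smooth on the whole of $\R^d$. We write $G_*\nu$ for the occupation measure of $G(W)$. The following lemma says that one can always add the squared gradient of an observed function to the list of observed functions. Its proof differs from that of Lemma~\ref{measure} only because of critical points.

\begin{lemma}\label{step}
Let $G=(G_1,\dots,G_m):\R^d\to\R^m$ be smooth. Then $G_*\nu$ determines $(G,|\nabla G_1|^2)_*\nu$.
\end{lemma}

\begin{proof}
We use Section~\ref{sec:rough} with $G_1$ in the role of $F$, so that $\Gamma=|\nabla G_1|^2$. The smooth functions with compact support in $\{\Gamma>0\}$ clearly form an admissible family $\cU$.

Fix an integer $\rho\ge1$, and let $B_\rho$ be the closed ball of radius $\rho$ centered at the origin. The set $Z=G_1(B_{\rho+1}\cap\{\Gamma=0\})$ is compact, and has Lebesgue measure zero by Sard's theorem. By the implicit function theorem, the set $\{G_1\in Z,\ \Gamma>0\}$ has Lebesgue measure zero in $\R^d$. As $W_t$ has a density for $t>0$, we get that almost surely,
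\begin{equation}\label{sard}
\nu(G_1\in Z,\ \Gamma>0)=0 .
\end{equation}

Let $O$ be the open set $(\R\setminus Z)\times\R^{m-1}$. For each compact $L\subset O$, the function $\Gamma$ is bounded away from zero on $B_{\rho+1}\cap G^{-1}(L)$. On the event $\{K\subset B_\rho\}$, we can therefore define Radon measures $\sigma_k$ on $O$ by
$$
\sigma_k(f)=\nu\big(f(G)\,\Gamma^{-k}\big),\qquad f\in C_c(O),\ k\ge0 .
$$
Note that $\sigma_0$ is the restriction of $G_*\nu$ to $O$. Let $\eta$ be a smooth function equal to $1$ on $B_\rho$ and supported in $B_{\rho+1}$. For real $f,g\in C_c^\infty(O)$, the functions $u=\eta f(G)\Gamma^{-k-1}$ and $v=\eta\, g(G)\Gamma^{-1}$, extended by zero where $\Gamma=0$, belong to $\cU$. Writing $e_n(y)=e^{iny_1}$, Proposition~\ref{bracket} shows that almost surely on $\{K\subset B_\rho\}$, along powers of two,
\begin{equation}\label{recursion2}
\sigma_{k+1}(fg)=\lim_{N\to\infty}\frac1{4N}\sum_{n=N+1}^{2N}n^2\,\sigma_k(fe_n)\,\overline{\sigma_0(ge_n)} .
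\end{equation}
For each $\rho$, choose a countable family of functions $f\in C_c^\infty(O)$ that characterizes Radon measures on $O$, and for each of them a function $g\in C_c^\infty(O)$ equal to $1$ on its support. Let $\Omega_0$ be the set of paths for which \eqref{sard} and \eqref{recursion2} hold for all $\rho$ such that $K\subset B_\rho$, all $k$ and all these pairs. It has probability one.

Take two paths in $\Omega_0$ with $G_*\nu=G_*\nu'$, and choose $\rho$ so that both stay in $B_\rho$. By induction, \eqref{recursion2} gives $\sigma_k=\sigma_k'$ for all $k$. For a non-negative $f\in C_c(O)$, the images of $f(G)\nu$ and $f(G)\nu'$ under $1/\Gamma$ have compact support and the same moments, so they are equal. It follows that $(G,\Gamma)_*\nu$ and $(G,\Gamma)_*\nu'$ agree on $O\times\R$. On the complement of this set, \eqref{sard} shows that both are equal to $(1_{O^c}\,G_*\nu)\otimes\delta_0$. We conclude with \eqref{twopaths}.
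\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\cA_0$ be the span of $F$, and let $\cA_{j+1}$ be the span of $\cA_j$ and of the functions $|\nabla f|^2$, $f\in\cA_j$. By polarization, each $\cA_j$ has finite dimension and their union is $\cA(F)$. We can thus find a sequence $f_1=F,f_2,f_3,\dots$ that spans $\cA(F)$, in which each $f_{m+1}$ is equal to $|\nabla f|^2$ for some linear combination $f$ of $f_1,\dots,f_m$. Lemma~\ref{step}, applied to $G=(f,f_1,\dots,f_m)$, shows that $(f_1,\dots,f_m)_*\nu$ determines $(f_1,\dots,f_{m+1})_*\nu$. Hence $F_*\nu$ determines $\Phi_*\nu$, where $\Phi=(f_m)_{m\ge1}:\R^d\to\R^{\N}$.

If $\cA(F)$ separates points, then $\Phi$ is continuous and injective, and $\nu(L)=\Phi_*\nu(\Phi(L))$ for each compact set $L$. So $F_*\nu$ determines $\nu$, its support $K$, and also $W_1$ by Lemma~\ref{ends}.

It remains to give examples. In the plane, for $F(x,y)=x+y^3$, we have $\nabla F\cdot\nabla|\nabla F|^2=108\,y^5$, and this function together with $F$ separates points. For general $d$, take
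$$F(x)=\sum_{j=1}^d\exp(2^jx_j)$$
and put $Df=\nabla F\cdot\nabla f$ and $y_j=4^j\exp(2^jx_j)$. We have $Dy_j=y_j^2$, and therefore
$$
D^kF=k!\,\sum_{j=1}^d4^{-j}y_j^{k+1}\qquad\hbox{for all }k\ge0 .
$$
As the $y_j$ are positive, these numbers characterize the measure $\sum_j4^{-j}\delta_{y_j}$. The weights $4^{-j}$ have distinct subset sums, so the mass of each atom tells which indices contribute to it. This gives all the $y_j$, and hence $x$.
\end{proof}

\section{What remains hidden}\label{sec:hidden}

We come back to the planar burglar. The watchman knows all the places he has been to, and where he is now. Can he also say where the burglar was at a given earlier time? The answer is no, even if one only asks for the direction:

\begin{propo}\label{hidden}
For each $t\in(0,1)$, the measure $\mu$ does not determine $\Theta_t$.
\end{propo}

The reason is that a loop can be run backwards without changing the occupation measure, as was observed in \cite{PPPY} for the whole path in dimension three. To select a loop, we use self-intersection local time in the manner of Le Gall \cite{LeGall}. We include the short computation that is needed.

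\begin{proof}
Let $S=[0,t/2]\times[(1+t)/2,1]$, and let $p_s$ be the density of $W_s$. For $(a,b)\in S$, denote by $\PP_{a,b}$ the law of $W$ conditioned on $W_a=W_b$. Under this law, the increments of the path on $[0,a]$, $[a,b]$ and $[b,1]$ are independent, and they form a Brownian motion, a Brownian bridge and a Brownian motion respectively. Let us first check that
$$
Q=\int_Sp_{b-a}(0)\,\PP_{a,b}\;da\,db
$$
is absolutely continuous with respect to the Wiener measure $\PP$.

Put $\alpha_\eps=\int_Sp_\eps(W_b-W_a)\,da\,db$. Conditioning on $W_b-W_a$ and using $b-a\ge1/2$, we see that $\EE(\alpha_\eps\varphi(W))\to Q(\varphi)$ as $\eps\to0$, for each bounded continuous functional $\varphi$. For $(a,b)$ and $(a',b')$ in $S$, let $\Sigma$ be the covariance matrix of the first coordinates of $W_b-W_a$ and $W_{b'}-W_{a'}$. The two time intervals overlap on a length $\ell\ge1/2$. Their lengths are $\ell+x$ and $\ell+y$, with $x,y\ge0$ and $x+y=|a-a'|+|b-b'|$. Hence $\det\Sigma=(\ell+x)(\ell+y)-\ell^2\ge(x+y)/2$, and
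$$
\EE(\alpha_\eps^2)=\int_{S^2}\frac{da\,db\,da'\,db'}{4\pi^2\det(\Sigma+\eps\,\mathrm{Id})}
\le\int_{S^2}\frac{da\,db\,da'\,db'}{2\pi^2(|a-a'|+|b-b'|)}<\infty .
$$
It follows that $|Q(\varphi)|\le C\|\varphi(W)\|_2$ for a constant $C$ depending only on $t$. So $Q(U)\le C\,\PP(U)^{1/2}$ for all open sets $U$ of paths, and $Q\ll\PP$ by outer regularity.

Suppose now that $\Theta_t=\Psi(\mu)$ almost surely for some Borel function $\Psi$. This identity then holds $\PP_{a,b}$-almost surely for almost every $(a,b)\in S$. Fix such a pair with $a+b\ne2t$. Replacing $W_s$ by $W_{a+b-s}$ for $s\in[a,b]$ preserves both $\PP_{a,b}$ and $\mu$. Therefore $\Theta_t=\Theta_{a+b-t}$ almost surely under $\PP_{a,b}$. But $t$ and $a+b-t$ are distinct times in $(a,b)$, so that $(W_t,W_{a+b-t})$ has a density on $\R^4$ under this law. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} E.~A\"id\'ekon, Y.~Hu and Z.~Shi. The stochastic Jacobi flow. \emph{Ann. Probab.} 54 (2026), 1126--1163.

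\bibitem{Aldous} D.~Aldous. Brownian excursion conditioned on its local time. \emph{Electron. Commun. Probab.} 3 (1998), 79--90.

\bibitem{Berman} S.~M.~Berman. Local times and sample function properties of stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} 137 (1969), 277--299.

\bibitem{BY} N.~Bouleau and M.~Yor. Sur la variation quadratique des temps locaux de certaines semimartingales. \emph{C. R. Acad. Sci. Paris S\'er. I} 292 (1981), 491--494.

\bibitem{Burdzy} K.~Burdzy. Cut points on Brownian paths. \emph{Ann. Probab.} 17 (1989), 1012--1036.

\bibitem{Burdzy95} K.~Burdzy. Labyrinth dimension of Brownian trace. \emph{Probab. Math. Statist.} 15 (1995), 165--193.

\bibitem{BL} K.~Burdzy and G.~F.~Lawler. Nonintersection exponents for Brownian paths. II. Estimates and applications to a random fractal. \emph{Ann. Probab.} 18 (1990), 981--1009.

\bibitem{Dumaz} L.~Dumaz. A clever (self-repelling) burglar. \emph{Electron. J. Probab.} 17 (2012), no.~61, 1--17.

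\bibitem{LeGall} J.-F.~Le Gall. Le comportement du mouvement brownien entre les deux instants o\`u il passe par un point double. \emph{J. Funct. Anal.} 71 (1987), 246--262.

\bibitem{MM} P.~Malliavin and M.~E.~Mancino. Fourier series method for measurement of multivariate volatilities. \emph{Finance Stoch.} 6 (2002), 49--61.

\bibitem{PPPY} R.~Pemantle, Y.~Peres, J.~Pitman and M.~Yor. Where did the Brownian particle go? \emph{Electron. J. Probab.} 6 (2001), no.~10, 1--22.

\bibitem{Perkins} E.~Perkins. Local time is a semimartingale. \emph{Z. Wahrsch. Verw. Gebiete} 60 (1982), 79--117.

\bibitem{TW} B.~T\'oth and W.~Werner. The true self-repelling motion. \emph{Probab. Theory Related Fields} 111 (1998), 375--452.

\bibitem{WY} J.~Warren and M.~Yor. The Brownian burglar: conditioning Brownian motion by its local time process. In \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. 1686, Springer, 1998, 328--342.

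\bibitem{Yu} Y.~Yu. The self-repelling burglar. Preprint, arXiv:2611.00854, 2026.

\end{thebibliography}

\end{document}
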